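\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1][Proof]{\medskip\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Jagged partitions of $8n+7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $j(n)$ count the jagged partitions of $n$. We give a short proof of the identity
$\sum j(8n+7)q^n=64\,(q^2;q^2)_\infty^{22}/(q;q)_\infty^{23}$ of Fortin, Jacob and Mathieu. It starts from the
definition and quotes only Gauss's product formulas for two theta series. No auxiliary dissection identity is
needed, because the relation that clears the denominator of the generating function also evaluates the numerator.
The congruence $j(8n+7)\equiv0$ mod 64, taken by itself, is read off from a geometric series.
\end{abstract}

\section{Introduction}

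Jagged partitions came out of the study of graded parafermions in conformal field theory. They are the sequences
$(n_1,\dots,n_m)$ of non-negative integers such that
\begin{equation}\label{jag}
n_t\geq n_{t+1}-1,\qquad n_t\geq n_{t+2},\qquad n_m\geq1 .
\end{equation}
Fortin, Jacob and Mathieu \cite{FJM} studied the number $j(n)$ of these sequences with sum $n$, which is also the
number of overpartitions of $n$ \cite{CL}. Their principal arithmetic result is the congruence
$j(8n+7)\equiv0$ mod 64, together with the exact identity behind it (Corollary 10 and Proposition 12 of \cite{FJM}):
\begin{equation}\label{main}
\sum_{n\geq0}j(8n+7)q^n=64\,\frac{(q^2;q^2)_\infty^{22}}{(q)_\infty^{23}} .
\end{equation}
Here $(x;q)_\infty=\prod_{n\geq0}(1-xq^n)$ and $(x)_\infty=(x;q)_\infty$.

The proof of (\ref{main}) in \cite{FJM} multiplies out seven conjugates of a three-term theta expression, and then
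collapses the result with an identity to which an appendix is devoted. Hirschhorn and Sellers \cite{HS} found
(\ref{main}) independently, by elementary dissections. The shortest route known to us from the literature extracts an
odd part three times in succession; see \cite[section 4]{GH}, where this is done for a weighted version of $j(n)$.
Both that route and the appendix of \cite{FJM} rest on the 2-dissection of the generating function for sums of two
squares.

Our aim is to remove this ingredient without putting another in its place. The generating function of $j(n)$ has the
form $1/(a-b)$, where $a$ and $b$ generate the even and the odd squares. Rationalizing it produces the denominator
$a^4-b^4$, which the infinite product shows at once to be a fourth power $c^4$. This is how one obtains the known
4-dissection \cite{FJM,HS}. Our observation is that no further identity is then needed. The terms $q^{8n+7}$ have the
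numerator $b^3(a^4-c^4)$, and by the relation just used this is $b^7$.

In section 2 we derive the generating function from the definition, keeping track of the length, and we obtain the
congruence. Identity (\ref{main}) is proved in section 3, where the argument is also compared with the earlier ones.
Section 4 is a complement. It treats all residues modulo 8 and recovers the other Ramanujan-type formulas of
\cite{FJM}. All series are formal power series.

\section{Basic properties of 01-partitions}

\head{Definition 1.} Following \cite{FJM}, we call a sequence of non-negative integers that satisfies (\ref{jag}) a
01-partition. The empty sequence is included.

\head{Definition 2.} The number of 01-partitions with $m$ entries and sum $n$ is $j(m,n)$. We set
$j(n)=\sum_m j(m,n)$ and $J(q)=\sum_n j(n)q^n$.

\medskip
The next statement is Theorem 16 of \cite{FJM}, and its case $z=1$ is Theorem 3 there. The proof is a slight variant
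of a bijection of Lovejoy, reported in \cite[section 6]{FJMK}; see also \cite{Mah}.

\head{Theorem 3.} We have
\begin{equation}\label{gf}
\sum_{m,n\geq0}j(m,n)z^mq^n=\prod_{k\geq1}\frac1{(1-zq^k)(1-z^2q^{2k-1})}=\frac{(-zq)_\infty}{(z^2q)_\infty}.
\end{equation}

\pf By (\ref{jag}), a rise between neighbouring entries has the form $k,k+1$, and two rises cannot overlap. Make each
rise a block $(k,k+1)$ and each remaining entry a block $(k)$. For instance, $231101$ becomes $(23)(1)(1)(01)$.

The means of the blocks decrease weakly. Indeed, $(k)(l)$ has $k\geq l$ because it is not a rise. The condition
$n_t\geq n_{t+2}$ gives $k\geq l+1$ in $(k)(l,l+1)$, and it gives $k\geq l$ when $(k,k+1)$ is followed by a block that
starts with $l$. The last block is not $(0)$, so all the means are positive.

Conversely, concatenate any blocks with positive, weakly decreasing means. Every entry is within $1/2$ of the mean of
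its block. So an entry can be smaller than a later one only when they are a $k$ and a $k+1$ in a run of equal blocks
$(k,k+1)$, and their distance is then odd. Hence (\ref{jag}) holds, and the rises are exactly the two-entry blocks.

A 01-partition is therefore an arbitrary finite multiset of blocks $(k)$ and $(k-1,k)$ with $k\geq1$. This gives the
first equality. The second follows from $1/(1-zq^k)=(1+zq^k)/(1-z^2q^{2k})$. \qed

The only results quoted in sections 2 and 3 are Gauss's formulas \cite[Corollary 2.10]{And}:
\begin{equation}\label{gauss}
\theta(q):=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\geq1}\frac{1-q^n}{1+q^n}=\frac{(q)_\infty^2}{(q^2;q^2)_\infty},
\qquad
\psi(q):=\sum_{n\geq0}q^{n(n+1)/2}=\frac{(q^2;q^2)_\infty^2}{(q)_\infty}.
\end{equation}
The second of them serves only to write the final answer as a product. Theorem 3 at $z=1$ says that $J=1/\theta$.
Separating even from odd $n$ in the series for $\theta$, we get
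\begin{equation}\label{ab}
J(q)=\frac1{a-b},\qquad a=\sum_{n\ \mathrm{even}}q^{n^2}=\theta(-q^4),\qquad
b=\sum_{n\ \mathrm{odd}}q^{n^2}=2q\,\psi(q^8).
\end{equation}
The exponents in $a$ are multiples of 4, and those in $b$ are $\equiv1$ mod 8. This already yields the congruence,
which \cite{FJM} first obtained by counting representations as sums of squares.

\head{Corollary 4.} $j(8n+7)\equiv0$ mod 64.

\pf In $J=\sum_{k\geq0}b^k/a^{k+1}$, the $k$-th term has exponents $\equiv k$ mod 4. Since $b\equiv0$ mod 2 and
$a\equiv1$ mod 2, we have $b^3\equiv0$ and $a^4\equiv1$ mod 8. Therefore
\[
\sum_{n\geq0}j(4n+3)q^{4n+3}=\frac{b^3}{a^4}+\frac{b^7}{a^8}+\cdots\equiv b^3\pmod{64},
\]
and every exponent in $b^3$ is $\equiv3$ mod 8. \qed

\section{Ramanujan-type generating function for $j(8n+7)$}

We now prove the exact identity. The argument does not use Corollary 4, and it gives that congruence again.

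\head{Theorem 5.} We have
\[
\sum_{n\geq0}j(8n+7)q^n=64\,\frac{\psi(q)^7}{\theta(q)^8}=64\,\frac{(q^2;q^2)_\infty^{22}}{(q)_\infty^{23}} .
\]

\head{Lemma 6.} Let $c=\theta(q^4)$. Then $ac=\theta(q^8)^2$ and $a^4-b^4=c^4$.

\pf When the products (\ref{gauss}) for $\theta(q)$ and $\theta(-q)$ are multiplied, the factors with $n$ odd cancel
and those with $n$ even occur twice. Thus
\begin{equation}\label{norm}
\theta(q)\,\theta(-q)=\theta(q^2)^2 .
\end{equation}
Replacing $q$ by $q^4$ gives the first relation. Next, the substitution $q\to iq$ fixes $a$ and multiplies $b$ by
$i$, so $\theta(i^kq)=a-i^kb$. Using (\ref{norm}) at $q$, $iq$ and $q^2$, we find
\[
a^4-b^4=\theta(q)\,\theta(-q)\,\theta(iq)\,\theta(-iq)=\theta(q^2)^2\,\theta(-q^2)^2=c^4 .
\]
\qed

\pf[Proof of Theorem 5] By (\ref{ab}) and the lemma,
\begin{equation}\label{four}
J(q)=\frac{a^3+a^2b+ab^2+b^3}{c^4}.
\end{equation}
Since $a$ and $c$ are series in $q^4$, the exponents $\equiv3$ mod 4 come from $b^3/c^4$ alone. The exponents in $b^3$
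are $\equiv3$ mod 8, so we need the part of $1/c^4$ that is odd in $q^4$. Changing the sign of $q^4$ turns $c$ into
$a$. Hence, by the same lemma,
\begin{equation}\label{key}
\sum_{n\geq0}j(8n+7)q^{8n+7}=\frac{b^3}{2}\left(\frac1{c^4}-\frac1{a^4}\right)=\frac{b^7}{2(ac)^4}
=64\,q^7\,\frac{\psi(q^8)^7}{\theta(q^8)^8}.
\end{equation}
Divide by $q^7$, replace $q^8$ by $q$, and insert the products (\ref{gauss}). \qed

As an illustration, $\psi^7/\theta^8=1+23q+277q^2+\cdots$, so that $j(7)=64$, $j(15)=1472$ and $j(23)=17728$.

\head{Remark 7.} Let us make precise what has been saved. Write $\varphi(q)=\theta(-q)$. The route through three
successive odd parts uses (\ref{gauss}), (\ref{ab}) and (\ref{norm}), as we do. It also needs the odd parts of
$\varphi(q)^2$ and $\varphi(q)^4$, and for these it uses
\begin{equation}\label{extra}
\varphi(q)^2=\varphi(q^2)^2+4q\,\psi(q^4)^2,\qquad \varphi(q)\,\psi(q^2)=\psi(q)^2
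\end{equation}
(see \cite[p.~40, Entry 25]{Ber}). The first of these is the identity at the core of the appendix of \cite{FJM}. In
the proof above, neither identity in (\ref{extra}) occurs, no power of a binomial is expanded, and no double series
is rearranged.

\head{Remark 8.} The separate ingredients are not new. Relation (\ref{norm}) is classical, and $a^4=b^4+c^4$ is
Jacobi's quartic identity; we claim no originality for Lemma 6 or its proof. Multiplication by conjugates is
Ramanujan's method, applied to $J(q)$ in \cite{FJM} and in \cite{CHSZ}. Formula (\ref{four}) is the 4-dissection of
\cite{FJM,HS}, in the form recorded in \cite[Lemma 2.1]{CLin}. Our contribution is the step (\ref{key}), where the
evaluation of the denominator in (\ref{four}) is used a second time, and the expansion in powers of $b$ in
Corollary 4. Note that, once (\ref{four}) and (\ref{norm}) are known, (\ref{key}) shows Theorem 5 to be equivalent to
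$a^4-c^4=b^4$. So Lemma 6 supplies exactly what the theorem requires.

\section{Generating functions for other progressions}

The step (\ref{key}) applies to each of the four terms of (\ref{four}).

\head{Proposition 9.} For $0\leq s\leq3$ and $\epsilon\in\{0,1\}$,
\[
\sum_{n\geq0}j(8n+4\epsilon+s)\,q^{8n+4\epsilon+s}
=\frac{b^s\,\bigl(a^{7-s}+(-1)^\epsilon c^{7-s}\bigr)}{2\,\theta(q^8)^8}.
\]

\pf The exponents $\equiv s$ mod 4 in (\ref{four}) come from $b^sa^{3-s}/c^4=b^sa^{7-s}/\theta(q^8)^8$. The exponents
in $b^s$ are $\equiv s$ mod 8, and the even and odd parts of $a^{7-s}$ in $q^4$ are $(a^{7-s}\pm c^{7-s})/2$. \qed

For completeness, we also derive the nine formulas of \cite[Proposition 11]{FJM}. Here the argument is the known one,
written so as to cover the three moduli at once. Put $f_k=(q^k;q^k)_\infty$.

\head{Proposition 10.} For $r=2,3,4$ and $0\leq s<r$, the series $\sum_{n\geq0}j(rn+s)q^n$ equals, respectively,
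\[
2^s\,\frac{f_2^{2s}f_4^{5-6s}f_8^{4s-2}}{f_1^4},\qquad
2^s\,\frac{f_2^{4-s}f_3^{6-3s}f_6^{3s-3}}{f_1^{8-s}},\qquad
2^s\,\frac{f_2^{19-6s}f_4^{4s-6}}{f_1^{14-2s}} .
\]

\pf Every square is $0$ or $1$ modulo $r$. So $\theta=A-B$, where the exponents in $A$ are $\equiv0$ and those in $B$
are $\equiv1$ mod $r$. As in (\ref{four}),
\[
\sum_{n\geq0}j(rn+s)q^{rn+s}=\frac{A^{r-1-s}B^s}{A^r-B^r},\qquad A^r-B^r=\prod_{\omega^r=1}\theta(\omega q).
\]
For $r=2$ and $r=4$ we have $A=a$ and $B=b$. The denominator is $\theta(q^r)^r$, by (\ref{norm}) and Lemma 6.
Moreover $a=\theta(q^8)^2/\theta(q^4)=f_8^5/(f_4^2f_{16}^2)$ and $b=2qf_{16}^2/f_8$.

For $r=3$ we have $A=\theta(q^9)$ and
\[
B=2q\sum_{m\in\mathbb Z}(-1)^mq^{9m^2+6m}=2q\,\frac{f_3f_{18}^2}{f_6f_9}.
\]
The last equality is Jacobi's triple product
$\sum_m(-x)^my^{m(m-1)/2}=(x;y)_\infty(y/x;y)_\infty(y;y)_\infty$ \cite[Theorem 2.8]{And}, at $x=q^{15}$ and
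$y=q^{18}$. In $\prod_{\omega^3=1}\theta(\omega q)$, the factors of (\ref{gauss}) with $3\mid n$ give
$\theta(q^3)^3$, and the others give $\theta(q^3)/\theta(q^9)$. The denominator is thus $\theta(q^3)^4/\theta(q^9)$.

In each case, substitute $\theta(q^k)=f_k^2/f_{2k}$, divide by $q^s$ and replace $q^r$ by $q$. \qed

\end{document}
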